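\documentclass[a4paper]{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title[A short proof of Lyapunov inequalities for PDE]
{A Short Proof of the Lyapunov Inequalities of de N\'apoli and Pinasco}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the Lyapunov inequality of de N\'apoli
and Pinasco for the $p$-Laplacian on an arbitrary open subset of $\R^N$, $p>N$.
It consists in translating the two points at which a H\"older quotient is largest.
It uses no embedding theorem, singular integral or iteration.

The same argument covers singular and degenerate coefficients. We also prove the
companion inequality for $p<N$ without quoting the inequalities of Hardy or Sobolev.
\end{abstract}

\maketitle

\section{Introduction}

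The inequality named after Lyapunov comes from the stability theory of periodic
differential equations. In the form given by Borg \cite{Borg}, it says that a nonzero
solution of $u''+w(t)u=0$ can vanish at both ends of $[0,L]$ only if
$$
\frac{4}{L}\le \int_0^L |w(t)|\,dt .
$$
For the one dimensional $p$-Laplacian the left hand side becomes $2^p/L^{p-1}$, see
Elbert \cite{Elb}.

De N\'apoli and Pinasco \cite{DP} found an analogue for the problem
\begin{equation}\label{problem}
\left\{
\begin{array}{rcll}
-\Delta_p u &=& w(x)|u|^{p-2}u & \hbox{in } \Omega,\\
u&=&0 & \hbox{on } \partial\Omega,
\end{array}\right.
\end{equation}
where $\Omega\subset\R^N$ is open and
$\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$. The length of the interval
is replaced by the inner radius
$$
r_\Omega=\sup_{x\in\Omega}d_\Omega(x),\qquad
d_\Omega(x)=\operatorname{dist}(x,\R^N\setminus\Omega).
$$
Their main theorem bounds $\|w\|_{L^1}$ from below by a multiple of $r_\Omega^{N-p}$
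when $p>N$.

Their deduction is brief because the difficulty lies in Morrey's inequality, which
they quote. The underlying bound for $\|u\|_\infty$ was later studied in
\cite{BPZ, BB, HLL}, and Jleli and Samet \cite{JS} recently extended the theorem to
graphs. These works also rest on estimates of Morrey type. The usual proofs of such
estimates reach the value of a function at a point by passing through all small
scales, by means of a singular integral or a dyadic series.

\bigskip

The purpose of this note is to give a complete proof that works at a single scale.
We take two points at which the H\"older quotient is largest. By maximality, the
difference of the values at these points stays large when both are moved by the same
small vector. Integrating over this vector gives the required lower bound for the
energy. Morrey's inequality is thus obtained along the way, in two lines.

Several ingredients are borrowed. Testing the equation with $u$ and cancelling its
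norm is the scheme of \cite{DP}. The $L^p$ estimate for translations is standard
\cite[Proposition 9.3]{Bre}, and the fact that such an estimate forces H\"older
continuity is a case of Nikol'skii's embedding theorem \cite{Nik}, which we do not
use. Working at a pair that maximizes, or nearly maximizes, a H\"older quotient is
familiar from Simon's proof of the Schauder estimates \cite{Sim}. Closest to our
setting, Hynd and Seuffert \cite{HS} use such pairs to study the extremals of Morrey's
inequality, taking the inequality itself as known. That a H\"older function stays
large near a point where it is large is the usual device behind interpolation
inequalities. Our contribution is to combine these observations. We know of no earlier
appearance of the resulting proof, although an argument this short may have been
noticed before.

\section{Statement of the results and plan of the paper}

We assume throughout that $r_\Omega<\infty$, since otherwise the inequalities below
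are trivial. The space $W^{1,p}_0(\Omega)$ is the closure of $C_c^\infty(\Omega)$,
and its elements are extended by zero. Integrals without a domain are over $\R^N$,
$\omega_N$ is the volume of the unit ball, and $a_+=\max\{a,0\}$.

As in \cite{DP}, solutions are weak solutions, and the solution itself is an
admissible test function. This is our only use of the equation. For \eqref{problem}
it gives
\begin{equation}\label{energy}
\int_\Omega|\nabla u|^p\,dx=\int_\Omega w|u|^p\,dx .
\end{equation}

Section 3 contains the proof of the main theorem, \cite[Theorem 2.1]{DP}. We state it
with an explicit constant, and no sign condition on $w$ is needed.

\begin{thm}\label{main}
Let $p>N$, let $\Omega\subset\R^N$ be open, and let $w\in L^1(\Omega)$. If
\eqref{problem} has a nontrivial solution $u\in W_0^{1,p}(\Omega)$, then
$$
\frac{C(N,p)}{r_\Omega^{p-N}}\le\|w\|_{L^1(\Omega)},
\qquad\hbox{where}\quad
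C(N,p)=\int\bigl(1-2|z|^{1-N/p}\bigr)_+^p\,dz>0 .
$$
\end{thm}

There are two further Lyapunov inequalities in \cite{DP}. The first one,
\cite[Theorem 2.2]{DP}, allows a coefficient $v$ in the operator. It follows from the
same argument, and the hypothesis $v\in A_t$ made there is not used.

\begin{thm}\label{weighted}
Let $1<t<p/N$, let $\Omega\subset\R^N$ be open, and let $w\in L^1(\Omega)$. Let
$v\ge0$ be locally integrable in $\R^N$, with
$$
g(r_\Omega)=\sup_{a\in\Omega}\int_{B(a,r_\Omega)}v^{-\frac1{t-1}}\,dx<\infty .
$$
If $u\in W_0^{1,p}(\Omega)$ is a nontrivial solution of
$-\operatorname{div}(v|\nabla u|^{p-2}\nabla u)=w|u|^{p-2}u$ in $\Omega$, then
$$
C(N,p/t)^t\le r_\Omega^{p-tN}\,g(r_\Omega)^{t-1}\,\|w\|_{L^1(\Omega)} .
$$
The same holds for solutions in the weighted space, that is, when $u$ is the a.e.\
limit of functions $f_k\in C_c^\infty(\Omega)$ with
$\int v|\nabla f_k-\nabla u|^p\,dx\to0$.
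\end{thm}

\bigskip

Section 4 deals with the second one, \cite[Theorem 2.4]{DP}, in which $p<N$ and the
constant depends on the capacity of the complement of $\Omega$. To make this
dependence precise, put
$$
\kappa_\Omega=r_\Omega^{p-N}\inf_{y\in\partial\Omega}
\capa_p\bigl(\overline{B(y,r_\Omega)}\setminus\Omega,\;B(y,2r_\Omega)\bigr).
$$
Here $\capa_p(K,B)$ is the infimum of $\int|\nabla\psi|^p\,dx$ over Lipschitz
functions with $\psi=1$ on $K$ and $\psi=0$ outside $B$. In \cite{DP} the capacity
enters through the constant in Hardy's inequality,
\begin{equation}\label{hardy}
\int_\Omega\frac{|f|^p}{d_\Omega^p}\,dx\le C_h\int_\Omega|\nabla f|^p\,dx,
\qquad f\in W_0^{1,p}(\Omega).
\end{equation}
The next statement covers both formulations.

\begin{thm}\label{small}
Let $1<p<N$, $s\ge N/p$ and $w\in L^s(\Omega)$, where $\Omega\subset\R^N$ is open and
$\kappa_\Omega>0$. If \eqref{problem} has a nontrivial solution
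$u\in W_0^{1,p}(\Omega)$, then
$$
\frac{C}{r_\Omega^{p-N/s}}\le\|w\|_{L^s(\Omega)},
$$
where $C>0$ depends only on $N$, $p$ and $\kappa_\Omega$. If \eqref{hardy} is assumed
instead of $\kappa_\Omega>0$, the same holds with $C$ depending only on $N$, $p$ and
$C_h$.
\end{thm}

Every bounded smooth domain has $\kappa_\Omega>0$, see Remark \ref{fat}. Applied to
the weight $\lambda_1w$, Theorems \ref{main} and \ref{small} give the lower bounds for
the first eigenvalue $\lambda_1$ stated in \cite{DP}.

\bigskip

In Section 5 we compare the proof of Theorem \ref{main} with the earlier ones.

\section{Lyapunov's inequality for $p>N$}

Let $f\in C_c^\infty(\R^N)$ and $p\ge1$. The fundamental theorem of calculus and
Jensen's inequality give
\begin{equation}\label{segment}
|f(x+z)-f(y+z)|^p\le|x-y|^p\int_0^1\bigl|\nabla f\bigl(z+y+\theta(x-y)\bigr)\bigr|^p\,d\theta ,
\end{equation}
and integration in $z$ gives the estimate for translations,
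\begin{equation}\label{translation}
\int|f(x+z)-f(y+z)|^p\,dz\le|x-y|^p\,\|\nabla f\|_p^p .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\alpha=1-N/p\in(0,1)$ and $0\not\equiv f\in C_c^\infty(\Omega)$. The quotient
$$
\frac{|f(x)-f(y)|}{|x-y|^\alpha},\qquad x,y\in\R^N,\quad x\ne y,
$$
tends to zero uniformly as $|x-y|$ tends to $0$ or $\infty$, and it vanishes unless
one of the points is in the support of $f$. Hence it attains its maximum $H$ at some
pair $x,y$. Put $\delta=|x-y|$.

We have $|f(x)-f(y)|=H\delta^\alpha$, and moving a point by $z$ changes the value of
$f$ by at most $H|z|^\alpha$. Therefore
\begin{equation}\label{key}
H\bigl(\delta^\alpha-2|z|^\alpha\bigr)_+\le|f(x+z)-f(y+z)|
\qquad\hbox{for all } z\in\R^N .
\end{equation}
We integrate the $p$-th power of \eqref{key}. By scaling, since $\alpha p+N=p$, and by
\eqref{translation},
\begin{equation}\label{integrated}
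C(N,p)\,H^p\delta^p=H^p\int\bigl(\delta^\alpha-2|z|^\alpha\bigr)_+^p\,dz
\le\delta^p\,\|\nabla f\|_p^p .
\end{equation}
Every point lies within distance $r_\Omega$ of a zero of $f$, so
$\|f\|_\infty\le Hr_\Omega^\alpha$, and thus
$$
C(N,p)\,\|f\|_\infty^p\le r_\Omega^{p-N}\,\|\nabla f\|_p^p .
$$
This bound also holds for $u$, which is a limit of such functions in $W^{1,p}$ and
almost everywhere. So $0<\|u\|_\infty<\infty$, and by \eqref{energy},
$$
C(N,p)\,\|u\|_\infty^p\le r_\Omega^{p-N}\int_\Omega w|u|^p\,dx
\le r_\Omega^{p-N}\,\|w\|_{L^1(\Omega)}\,\|u\|_\infty^p .
$$
Dividing by $\|u\|_\infty^p$ gives the theorem.
\end{proof}

\subsection{Singular and degenerate coefficients}

To admit a coefficient, it is enough to locate the segments used above.

\begin{proof}[Proof of Theorem \ref{weighted}]
Let $m=p/t>N$, $\alpha=1-N/m$ and $0\not\equiv f\in C_c^\infty(\Omega)$. Choose $H$,
$x$, $y$, $\delta$ as before, now for the Lipschitz function $|f|$, and label the
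points so that $|f(x)|>|f(y)|$. Then $x\in\Omega$ and
$$
H\delta^\alpha\le|f(x)|\le H\,d_\Omega(x)^\alpha .
$$
Hence $\delta\le d_\Omega(x)\le r_\Omega$, and the midpoint $a=(x+y)/2$ lies in
$\Omega$.

Inequality \eqref{key} holds for $|f|$, and therefore for $f$. Its left hand side
vanishes unless $|z|<\delta/2$, and for such $z$ the segment from $y+z$ to $x+z$ lies
in $B(a,r_\Omega)$. So we use \eqref{segment} with exponent $m$ and integrate over
$|z|<\delta/2$ only. This gives $C(N,m)H^m\le\int_{B(a,r_\Omega)}|\nabla f|^m$, and
consequently
\begin{equation}\label{local}
C(N,m)\,\|f\|_\infty^m\le r_\Omega^{m-N}\sup_{a\in\Omega}\int_{B(a,r_\Omega)}|\nabla f|^m\,dx .
\end{equation}

For any vector field $F$, H\"older's inequality applied to
$|F|^m=(v|F|^p)^{1/t}v^{-1/t}$ yields
\begin{equation}\label{holder}
\Bigl(\sup_{a\in\Omega}\int_{B(a,r_\Omega)}|F|^m\,dx\Bigr)^t
\le g(r_\Omega)^{t-1}\int v|F|^p\,dx .
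\end{equation}
Let $f_k\in C_c^\infty(\Omega)$ approximate $u$, with $f_k\to u$ a.e. Taking
$F=\nabla f_k-\nabla u$ in \eqref{holder} shows that \eqref{local} passes to the limit
and holds for $u$. (If the approximation is in $W^{1,p}$, use \eqref{holder} with the
coefficient $1$ at this point.) Finally, we raise \eqref{local} to the power $t$ and
use \eqref{holder} with $F=\nabla u$. Since $\int v|\nabla u|^p=\int_\Omega w|u|^p$,
we get
$$
C(N,m)^t\,\|u\|_\infty^p
\le r_\Omega^{p-tN}g(r_\Omega)^{t-1}\,\|w\|_{L^1(\Omega)}\,\|u\|_\infty^p ,
$$
and we divide by $\|u\|_\infty^p\in(0,\infty)$.
\end{proof}

\section{Lyapunov's inequality for $p<N$}

Here no pointwise bound is available, but \eqref{translation} still suffices. The
devices of this section are classical. The capacitary test function and the truncation
are due to Maz'ya \cite{Maz}, and the passage from translations to inequalities of
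Sobolev type follows \cite{BCLS, SC}. Related capacitary bounds are proved in
\cite{BB2}. We shorten the capacitary step by comparing $f$ with its value at a point
instead of its mean, which removes the need for a local Poincar\'e inequality and a
covering.

By mollification, \eqref{translation} holds for Lipschitz functions with compact
support. Integrating it over a ball of translations, we get for every $\rho>0$
\begin{equation}\label{averaged}
\int\!\!\int_{|z|<\rho}|f(x+z)-f(x)|^p\,dz\,dx\le\omega_N\rho^{N+p}\,\|\nabla f\|_p^p .
\end{equation}

\begin{proof}[Proof of Theorem \ref{small}]
Write $r=r_\Omega$. Let $f\not\equiv0$ be Lipschitz with compact support in $\Omega$,
and let $E=\{f\ne0\}$. We bound $\|f\|_p$ in two ways.

First, choose $\rho$ with $\omega_N\rho^N=2|E|$. For each $x$ we have $f(x+z)=0$ on at
least half of the ball $|z|<\rho$. So the left hand side of \eqref{averaged} is at
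least $|E|\,\|f\|_p^p$, and
\begin{equation}\label{volume}
\|f\|_p^p\le A_1|E|^{p/N}\|\nabla f\|_p^p,\qquad A_1=2(2/\omega_N)^{p/N}.
\end{equation}

Second, for $x\in E$ take a nearest point $y\in\partial\Omega$, and let
$\eta(\xi)=\min\{1,(2-|\xi-y|/r)_+\}$. The function $\psi=\eta\,(1-f/f(x))$ is
admissible for the capacity in the definition of $\kappa_\Omega$. Since
$B(y,2r)\subset B(x,3r)$,
$$
\kappa_\Omega r^{N-p}|f(x)|^p\le2^{p-1}\int_{|z|<3r}
\Bigl(|\nabla f(x+z)|^p+\frac{|f(x+z)-f(x)|^p}{r^p}\Bigr)dz .
$$
Integrating over $x\in E$ and using \eqref{averaged}, we obtain
\begin{equation}\label{radius}
\|f\|_p^p\le A_2\,r^p\,\|\nabla f\|_p^p,\qquad
A_2=2^{p-1}3^N(1+3^p)\,\omega_N/\kappa_\Omega .
\end{equation}
If \eqref{hardy} is assumed instead, then \eqref{radius} holds with $A_2=C_h$, because
$d_\Omega\le r$.

Let $A=\max\{A_1,A_2\}$. The geometric mean of \eqref{volume} and \eqref{radius}, with
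weights $N/(ps)$ and $1-N/(ps)$, gives
\begin{equation}\label{mean}
\|f\|_p^p\le A\,r^{p-N/s}\,|E|^{1/s}\,\|\nabla f\|_p^p .
\end{equation}

Now let $q=ps'$, where $1/s+1/s'=1$, so that $q/s=q-p$. Take
$\varphi\in C_c^\infty(\Omega)$ with $\|\varphi\|_q=1$, and for $\tau>0$ apply
\eqref{mean} to $f=\min\{(|\varphi|-\tau)_+,\tau\}$. Chebyshev's inequality gives
$|E|^{1/s}\le\tau^{p-q}$, and $f=\tau$ where $|\varphi|>2\tau$. Hence
$$
\tau^q\,\bigl|\{|\varphi|>2\tau\}\bigr|\le
A\,r^{p-N/s}\int_{\{\tau<|\varphi|<2\tau\}}|\nabla\varphi|^p\,dx ,
$$
which is also true if $f\equiv0$. Integrate against $d\tau/\tau$ over $(0,\infty)$.
The left hand side gives $2^{-q}/q$, and the integral on the right gives
$(\log2)\|\nabla\varphi\|_p^p$. By homogeneity,
$$
\|\varphi\|_q^p\le q2^qA\,r^{p-N/s}\,\|\nabla\varphi\|_p^p
\qquad\hbox{for all }\varphi\in C_c^\infty(\Omega).
$$
By Fatou's lemma this holds for $u$ as well. Then \eqref{energy} and H\"older's
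inequality give
$$
\|u\|_q^p\le q2^qA\,r^{p-N/s}\,\|w\|_{L^s(\Omega)}\,\|u\|_q^p ,
$$
with $0<\|u\|_q<\infty$. Since $q\le p^*=Np/(N-p)$, the theorem follows with
$C=(p^*2^{p^*}A)^{-1}$.
\end{proof}

\begin{rem}\label{fat}
Let $\psi$ be admissible for $K=\overline{B(y,r_\Omega)}\setminus\Omega$. A
translation of length $3r_\Omega$ moves $K$ outside $B(y,2r_\Omega)$, so
\eqref{translation} gives $|K|\le(3r_\Omega)^p\|\nabla\psi\|_p^p$. Therefore
$$
\kappa_\Omega\ge3^{-p}\,r_\Omega^{-N}\inf_{y\in\partial\Omega}|B(y,r_\Omega)\setminus\Omega| .
$$
This is positive for every bounded smooth or Lipschitz domain, by the uniform exterior
cone condition. For convex domains it is at least $3^{-p}\omega_N/2$, and then $C$
depends only on $N$ and $p$.
\end{rem}

\section{Comparison with other proofs}

A complete proof of Theorem \ref{main} along the lines of \cite{DP} consists of a proof
of Morrey's inequality followed by the cancellation of $\|u\|_\infty$. The second part
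is the same here, so we compare the first parts.

\bigskip
{\bf Potential estimates.} The proof in \cite[Section 5.6.2]{Ev}, which \cite{DP}
adapts for Theorem \ref{weighted}, integrates along the segments issuing from $x$.
Polar coordinates bound the mean of $|f-f(x)|$ on a ball by the integral of $|\nabla f|$
against the kernel $|x-z|^{1-N}$. One then computes the $L^{p'}$ norm of the kernel,
repeats this at $y$, and compares the two estimates on the intersection of two balls.

\bigskip
{\bf Dilations.} The shortest earlier proof that we know is the one in
\cite[Theorem 9.12]{Bre}. It compares $f(x)$ with the mean of $f$ on a cube by
contracting the cube to $x$. This takes a change of variables and H\"older's inequality
at each scale $\theta\in(0,1)$, followed by the singular integral
$\int_0^1\theta^{-N/p}d\theta$. The points $x$ and $y$ are then joined through the mean.

\bigskip
{\bf Poincar\'e inequalities.} Campanato's method \cite{Cam} applies a Poincar\'e
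inequality on shrinking balls and sums a geometric series. The recent proof of Brasco,
Prinari and Sk \cite{BPS}, written for fractional spaces, combines a Poincar\'e
inequality on punctured balls, the capacity of a point and Hardy's inequality.

\bigskip

In Section 3 these steps are replaced by the choice of a maximum, the triangle
inequality \eqref{key} and its integral \eqref{integrated}. The segments are parallel,
so no Jacobian or kernel appears. There is no intermediate mean value and no
convergence to check. The hypothesis $p>N$ is used only to ensure that $\alpha>0$.

The price is a poorer value of the constant, which \cite{DP} leaves unspecified. We
have $C(N,p)\le\omega_N2^{-Np/(p-N)}$, so our constant is exponentially small as $p$
decreases to $N$. The longer argument of Bozzola and Brasco \cite{BB} gives one of
order $(p-N)^{p-1}$.

\end{document}
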